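# Conditioning, hypernormalisation, and the classification of commutative theories of uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs' hypernormalisation is a total version of the operation of conditioning a discrete probability distribution. Garner showed that every linear exponential monad supports such an operation. In this paper we classify the commutative examples on the category of sets, and in doing so derive the sum and product rules of probability from the possibility of conditioning.

We first show that an affine commutative monad with conditionals agrees on finite sets with the monad of distributions valued in a commutative semiring. The same holds for the finite part of any distributive Markov category with conditionals. We then show that an affine commutative monad has a hypernormalisation, subject to just two equations, if and only if it is linear exponential. Unless the monad is the identity, the semiring may then be taken to be a semifield. Under a compactness hypothesis, exactly five finitary monads remain: determinism, non-determinism, ranking functions, possibility distributions, and ordinary probability.

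Finally, we drop affineness. We prove that a commutative monad can be linear exponential only for the product, the coproduct, or the join over a semifield, and we list the finitary monads which arise.

## 1. Introduction

*Hypernormalisation*, due to Jacobs [16], turns a distribution on a disjoint union $A+B$ into a distribution on $DA+DB$ which records the two conditional distributions and their weights. Garner [13] explained this construction by showing that the distribution monad $D$ is a *linear exponential monad* for a non-standard monoidal structure on sets, and that every such monad has a hypernormalisation. This gives a sufficient condition and a stock of examples. The main contribution of this paper is to prove a converse, and to find all the finitary examples on sets which satisfy Fubini's theorem.

Behind this lies an old question: how much of the calculus of probability is forced on anyone who wants to reason under uncertainty? Cox [9] derived the sum and product rules by assuming that plausibilities are real numbers, and that those of compound events are functions of those of their parts; see [14] for the difficulties this meets on finite domains. Algebraic approaches such as [15] replace the reals by an abstract set, but postulate an addition and a multiplication on it.

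Categorical probability starts from less. A theory of uncertainty is taken to be an *affine commutative monad* [19], or more generally a *Markov category* [11]. Uncertain experiments can be run in sequence, an experiment whose outcome is ignored has no effect, and independent experiments can be run in either order. Nothing here mentions numbers or sums. The standard discrete examples are the monads $D_S$ of distributions valued in a commutative semiring $S$ [8, 12], but there are others, in which identities valid in every $D_S$ fail [23].

Our first result, Theorem 9, is that **conditioning excludes all of these others**. If an affine commutative monad has conditionals, then on finite sets it is $D_S$ for some commutative semiring $S$. Thus there are weights which determine a distribution, which add over disjoint events and multiply under sequencing, and which are constrained only by summing to $1$.

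Our second result, Theorem 19, says that **conditioning naturally forces division**. We ask only that hypernormalisation lose no information, and that it commute with further processing of the two summands. For an affine commutative monad, these two equations already imply that the monad is linear exponential. It is then either the identity, or else on finite sets it is $D_K$ for a positive semifield $K$, with Jacobs' formula as its only hypernormalisation.

Our third result, Theorem 21, brings in the real numbers. If the distributions on each finite set form a compact space, compatibly with sequencing, then there are **exactly four possible semifields**. They give non-determinism, Spohn's ranking functions [21], product-based possibility theory [10], and ordinary probability. Lastly, Theorem 25 classifies commutative linear exponential monads without assuming affineness.

Let us relate this to earlier work. Vaccarino [25, Proposition 7.6] determines which of the monads $D_S$ have conditionals; our point is that there are no other finitary ones. Kaddar [18] relates the tricocycloids used in [13] to effect monoids, assuming cancellation laws and starting from a given tricocycloid. Here the shape of the monoidal structure is itself a conclusion. Other abstractions of hypernormalisation appear in [2, 5].

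In universal algebra, the algebras of a finitary affine commutative monad are called *modes*. Extending work of Ježek and Kepka [17], Stronkowski [24] showed that a mode embeds in a semimodule over a commutative semiring just when it satisfies the *Szendrei identities*; see also [22]. We borrow the idea that these identities are the key. Those theorems embed individual algebras, however, and do not identify the theory with some $D_S$; we make no use of them.

The paper is arranged as follows. Section 2 fixes notation. Section 3 constructs the semiring of a monad with conditionals, and Section 4 treats hypernormalisation. Section 5 classifies the compact examples, and Section 6 removes the hypothesis of affineness.

## 2. Monads and distributions

### 2.1. Operations

Throughout, $T$ is a monad on $\mathrm{Set}$. We view $t\in TI$ as an $I$-ary operation, and write $t(x_i)_i$ for its value on a family of elements of a $T$-algebra. Equations between such expressions are meant to hold in all algebras. For $f\colon A\to TX$, we write $f^\sharp\colon TA\to TX$ for the homomorphism $t\mapsto t(fa)_a$.

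We always assume that $T$ is *non-trivial*, meaning that some algebra has at least two elements. Then $\eta$ is injective, so every non-empty set is a retract of a free algebra. Two monads *agree on finite sets* if there are bijections between their values at finite sets which preserve units and substitution. Finitary monads which agree on finite sets are isomorphic.

The monad $T$ is *affine* if $T1$ is a singleton, so that $t(x,\dots,x)=x$ for all $t$. It is *commutative* if
$$t\big(s(x_{ij})_j\big)_i=s\big(t(x_{ij})_i\big)_j\tag{2.1}$$
for all $t$ and $s$; that is, if every operation is a homomorphism.

When $T$ is both, the *product* of $p\in TA$ and $q\in TB$ is
$$p\times q=p\big(q(\eta(a,b))_b\big)_a\ \in T(A\times B).$$
This is a homomorphism in each variable, and its marginals are $p$ and $q$. Writing $\tau$ for the map which swaps the coordinates of a pair, we have $T\tau(p\times q)=q\times p$.

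If $T$ is affine then $T\emptyset=\emptyset$, since a constant would equal every element of every algebra. So for $E\subseteq Z$ the map $TE\to TZ$ is always injective, and we regard it as an inclusion.

**Lemma 1.** *Let $T$ be affine and $v\in TZ$.*

*(a) We have $v\in TE$ if and only if $T\alpha(v)=T\alpha'(v)$ for all maps $\alpha,\alpha'\colon Z\to V$ which agree on $E$.*

*(b) $TE\cap TE'=T(E\cap E')$.*

*(c) If $\psi,\psi'\colon Z\to W$ have a common retraction and $T\psi(v)=T\psi'(v)$, then $v\in TE$ for $E=\{z:\psi z=\psi'z\}$.*

*Proof.* In (a), "only if" is clear. For "if", compare the identity with a retraction onto $E$ when $E\neq\emptyset$. When $E=\emptyset$, two distinct constant maps show that the condition fails.

For (b), if $\alpha$ and $\alpha'$ agree on $E\cap E'$, interpose the map equal to $\alpha$ on $E$ and to $\alpha'$ elsewhere, and apply (a).

For (c), let $r$ be the retraction and let $\alpha,\alpha'$ agree on $E$. Define $\beta\colon W\to V$ to be $\alpha r$ on the image of $\psi$, and $\alpha'r$ elsewhere. Since $\psi'z$ lies in the image of $\psi$ only when $z\in E$, we have $\beta\psi=\alpha$ and $\beta\psi'=\alpha'$. So $T\alpha(v)=T\alpha'(v)$. ∎

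### 2.2. Distributions over a semiring

**Definition 2.** For a commutative semiring $S$, the monad $D_S$ sends $X$ to the set of finitely supported $\omega\colon X\to S$ with $\sum_x\omega_x=1$. Substitution is given by $t(u^i)_i=\sum_it_iu^i$. An element $a\in S$ is *admissible* if $a+a'=1$ for some $a'$. A *positive semifield* is a commutative semiring whose non-zero elements form a group $K^\times$, and in which $a+b=0$ implies $a=b=0$.

Each $D_S$ with $S\neq0$ is a non-trivial affine commutative monad. Taking $S=\mathbb R_{\geq0}$ gives $D$, while $S=\mathbb N$ gives the identity monad.

For a positive semifield $K$, the *join* $A_1\star\dots\star A_n$ is the set of those $\omega\in D_K(A_1+\dots+A_n)$ whose support meets each $A_i$ at most once. Thus
$$A\star B\cong A+(H\times A\times B)+B,\qquad H=\{(a,b)\in (K^\times)^2:a+b=1\}.$$
Multiplying out gives maps $(A\star B)\star C\to A\star B\star C\leftarrow A\star(B\star C)$, which are invertible by division. They make $\star=\star_K$ a symmetric monoidal structure with unit $\emptyset$; coherence holds because iterated multiplying out is associative. For $K=\mathbb R_{\geq0}$, this is the convex monoidal structure of [13, §4.2].

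## 3. Conditioning and the sum and product rules

In this section, $T$ is affine and commutative, and all index sets are finite.

### 3.1. Conditionals

The following is the usual notion of conditional [7, 11], restricted to finite sets.

**Definition 3.** $T$ *has conditionals* if, for all finite $A,B$ and each $\omega\in T(A\times B)$ with first marginal $\omega_A$, there is a map $k\colon A\to TB$ with $\omega=\omega_A(\eta a\times ka)_a$.

We will use this only through one consequence. For $t\in TI$ and non-empty $J\subseteq I$, let $t/J$ be the operation obtained by identifying the variables in $J$ to a single one, indexed by $*$. We say that $T$ *splits* if, for all such $t$ and $J$, there is some $u\in TJ$ with
$$t(x_i)_{i\in I}=(t/J)\big(u(x_j)_{j\in J},\,(x_i)_{i\notin J}\big).\tag{3.1}$$

**Lemma 4.** *If $T$ has conditionals, then it splits.*

*Proof.* Let $f\colon I\to I/J$ be the quotient map. The element $\omega=T\langle f,1\rangle(t)$ of $T(I/J\times I)$ has first marginal $t/J$, so $\omega=(t/J)(\eta c\times kc)_c$ for some $k$. Define $r\colon I/J\times I\to I$ by letting $r(*,-)$ be a retraction onto $J$, and $r(c,-)$ be constant at $c$ for $c\neq *$. Then $r\langle f,1\rangle=1$. Applying $Tr$ and using affineness gives (3.1). ∎

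### 3.2. Exchanging variables of equal weight

From here until Theorem 9 we assume that $T$ splits. Let $M=T2$, with the product
$$(hk)(x,z)=h(k(x,z),z).$$
This is a monoid whose unit $1$ is the first projection, and in which the second projection is an absorbing element $0$. It is commutative, since
$$h(k(x,z),k(z,z))=k(h(x,z),h(z,z)).$$

For $t\in TI$ and $i\in I$, the *weight* $t_i\in M$ is the operation $t_i(x,z)$ obtained by putting $x$ in place $i$ and $z$ everywhere else. If we substitute operations $u^i\in T(J_i)$ into $t$, where the $J_i$ are disjoint, then by affineness
$$\text{the weight of } j\in J_i \text{ in } t(u^i)_i \text{ is } t_i\,u^i_j.\tag{3.2}$$

Our first aim is to show that variables of equal weight can be exchanged. We begin with the ternary Szendrei identity. For a fixed $w\in T3$, let a $3\times3$ matrix denote the result of applying $w$ to each row, and then applying $w$ to the three values.

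**Lemma 5.** *The value of a matrix $(x_{ij})$ is unchanged on exchanging one pair of entries $x_{ij}$ and $x_{ji}$.*

*Proof.* By relabelling, we may take the pair to be $x_{12},x_{21}$. By splitting, $w(x,y,z)=h(k(x,y),z)$ for some $h,k\in T2$. The matrix has value $h(k(R_1,R_2),R_3)$, where $R_i=h(k(x_{i1},x_{i2}),x_{i3})$. As $k$ commutes with $h$,
$$k(R_1,R_2)=h\Big(k\big(k(x_{11},x_{12}),k(x_{21},x_{22})\big),\ k(x_{13},x_{23})\Big).$$
As $k$ commutes with itself, this is symmetric in $x_{12}$ and $x_{21}$. ∎

**Lemma 6.** *If $t\in TI$ and $t_i=t_j$ in $M$, then $t$ is invariant under exchanging its $i$th and $j$th variables.*

*Proof.* We may assume $i\neq j$, and if $I=\{i,j\}$ the claim is the hypothesis. Otherwise, by splitting at $I\setminus\{i,j\}$, it suffices to treat a ternary operation $w$ such that
$$w(a,b,b)=w(b,a,b),\tag{3.3}$$
and to prove that $w(x,y,z)=w(y,x,z)$.

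Equation (3.3) lets us exchange the first two entries of any row whose third entry equals one of them. Marking such steps by $r$, and uses of Lemma 5 by $s$, we have
$$\begin{bmatrix}x&y&z\\x&y&z\\x&y&z\end{bmatrix}\overset{s}{=}\begin{bmatrix}x&y&x\\x&y&y\\z&z&z\end{bmatrix}\overset{r}{=}\begin{bmatrix}y&x&x\\y&x&y\\z&z&z\end{bmatrix}\overset{s}{=}\begin{bmatrix}y&x&z\\y&x&y\\x&z&z\end{bmatrix}$$
$$\overset{r}{=}\begin{bmatrix}y&x&z\\y&x&y\\z&x&z\end{bmatrix}\overset{s}{=}\begin{bmatrix}y&x&z\\y&x&x\\z&y&z\end{bmatrix}\overset{r}{=}\begin{bmatrix}y&x&z\\y&x&x\\y&z&z\end{bmatrix}\overset{s}{=}\begin{bmatrix}y&x&z\\y&x&z\\y&x&z\end{bmatrix}.$$
By affineness, the first matrix is $w(x,y,z)$ and the last is $w(y,x,z)$. ∎

### 3.3. The semiring of weights

The monoid $M$ need not carry even a partial addition, since the weights of two variables need not determine the weight in $M$ of their union. So we add weights formally, and then pass to a quotient.

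Let $\mathbb N[M]$ be the semiring of finite formal sums of elements of $M$, with $0\in M$ identified with the empty sum. A *refinement* of $\sum_ih_i$ is an element of the form
$$\sum_i\sum_{j\in J_i}h_i\,u^i_j\qquad\text{with } u^i\in T(J_i).$$
Refinement is reflexive, and is transitive by (3.2). Two refinements of the same element, by families $u^i$ and $v^i$, have the common refinement $\sum h_iu^i_jv^i_k$. Moreover, if $q$ refines $p$, then $q+r$ refines $p+r$ and $qr$ refines $pr$.

It follows that having a common refinement is a semiring congruence on $\mathbb N[M]$. Let $S$ be the quotient, and write $[p]$ for the class of $p$. For $t\in TI$ the sum $\sum_it_i$ refines $1$, so we can define
$$\theta\colon TI\to D_SI,\qquad \theta(t)=([t_i])_{i\in I}.$$
Note also that every element of $S$ is a sum of admissible ones.

**Lemma 7.** *The maps $\theta$ preserve units and substitution.*

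*Proof.* Preservation of units is clear. We next show that $\theta$ is natural in maps $f\colon I\to I'$. Let $c\in I'$ and $J=f^{-1}(c)$. If $J$ is empty then $(Tf(t))_c=0$. Otherwise $(Tf(t))_c=(t/J)_*$, and by (3.1) and (3.2) this is refined by $\sum_{j\in J}t_j$. In either case $[(Tf(t))_c]=\sum_{j\in J}[t_j]$, as required.

Now let $t\in TI$ and $u^i\in TJ$. Then $t(u^i)_i$ is the second marginal of $t(\eta i\times u^i)_i$, whose weights are $t_iu^i_j$. By naturality, its image under $\theta$ has $j$th entry $\sum_i[t_i][u^i_j]$. ∎

**Lemma 8.** *The maps $\theta$ are bijective.*

*Proof.* We first strengthen Lemma 6, by showing that it is enough to assume $[t_i]=[t_j]$. In that case there are $u\in TJ$ and $u'\in TJ'$ with
$$\sum_at_iu_a=\sum_bt_ju'_b\qquad\text{in }\mathbb N[M].$$
After adding dummy variables and relabelling, we may assume that $J=J'$ and that $t_iu_a=t_ju'_a$ for every $a$. Substitute $u(y_a)_a$ in place $i$ of $t$, and $u'(z_a)_a$ in place $j$. By (3.2) and Lemma 6, the result is invariant under exchanging each $y_a$ with $z_a$, and so under exchanging all of them at once. Setting every $y_a$ equal to $y$, and every $z_a$ equal to $z$, gives the claim.

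Now suppose $\theta(t)=\theta(t')$. In $t\times t'$, the variables $(i,j)$ and $(j,i)$ have weights $t_it'_j$ and $t_jt'_i$, which are equal in $S$. So $t\times t'$ is invariant under exchanging each such pair, and hence under $T\tau$. Its two marginals $t$ and $t'$ are therefore equal. Thus $\theta$ is injective. In particular $S\neq0$, and $D_S\emptyset$ is empty.

Finally, let $([p_i])_{i\in I}\in D_SI$. Then $\sum_ip_i$ and $1$ have a common refinement. This has the form $\sum_iq_i$, with $q_i$ refining $p_i$, and also the form $\sum_{a\in J}u_a$, with $u\in TJ$. So there is a map $f\colon J\to I$ with $q_i=\sum_{fa=i}u_a$ for each $i$. By Lemma 7, $\theta(Tf(u))=([p_i])_i$. ∎

**Theorem 9.** *For an affine commutative monad $T$ on $\mathrm{Set}$, the following are equivalent:*

*(i) $T$ has conditionals;*

*(ii) $T$ splits;*

*(iii) $T$ agrees on finite sets with $D_S$, for a commutative semiring $S$ such that*
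$$a+b+c=1\ \Longrightarrow\ \exists\,u,v:\quad u+v=1,\quad a=(a+b)u,\quad b=(a+b)v.\tag{3.4}$$

*In (iii), we may take $S$ to be additively generated by its admissible elements.*

*Proof.* Lemma 4 gives (i) ⇒ (ii). Given (ii), Lemmas 7 and 8 provide $S$, and (3.4) is the splitting of $(a,b,c)\in D_S3$ at its first two variables.

Given (iii), induction on $n\geq 1$ shows that
$$s_1+\dots+s_n\text{ admissible}\ \Longrightarrow\ \exists\,u\in D_Sn:\quad s_i=(s_1+\dots+s_n)\,u_i\ \text{ for all } i.\tag{3.5}$$
Applying this to each row of $\omega\in D_S(A\times B)$ gives (i). ∎

The implication (iii) ⇒ (i) is essentially contained in [25, Proposition 7.6].

**Examples 10.** Every positive semifield satisfies (3.4). So does $([0,1],\max,\min)$: if $a\geq b$, take $(u,v)=(1,b)$. The monad of logical distributions over a Boolean algebra $B$, from [13, §6.2], also has conditionals. It is $D_S$ for the semiring $S$ of continuous $\mathbb N$-valued functions on the Stone space of $B$.

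### 3.4. Markov categories

Theorem 9 applies well beyond monads on sets. A Markov category is *distributive* [1] if it has finite coproducts, which are preserved by tensoring and have deterministic injections. We write $\underline n$ for the coproduct of $n$ copies of the unit object.

Given $t\colon\Gamma\to\underline n$ and $u_1,\dots,u_n\colon\Gamma\to\underline m$, we define their *substitution* to be
$$\Gamma\xrightarrow{\ \mathrm{copy}\ }\Gamma\otimes\Gamma\xrightarrow{\ t\otimes1\ }\underline n\otimes\Gamma\cong\Gamma+\dots+\Gamma\xrightarrow{\ \langle u_1,\dots,u_n\rangle\ }\underline m.$$

**Corollary 11.** *Let $\mathcal C$ be a distributive Markov category with conditionals. For each object $\Gamma$ there are a commutative semiring $S$ and bijections $\mathcal C(\Gamma,\underline n)\cong D_Sn$, for $n\geq1$, which preserve substitution. In particular, the full subcategory on these objects $\underline n$ is the category of stochastic matrices over a commutative semiring.*

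*Proof.* Since copying is coassociative and counital, the sets $\mathcal C(\Gamma,\underline n)$ are the finite values of a finitary monad $T$, whose units are given by discarding followed by an injection. It is affine because $\underline1$ is terminal. The two sides of (2.1) are both given by $(t\otimes s)\circ\mathrm{copy}$, by cocommutativity, so $T$ is commutative.

A conditional of $\omega\colon\Gamma\to\underline n\otimes\underline m$ in $\mathcal C$ is a map $\underline n\otimes\Gamma\to\underline m$, and so a family of $n$ elements of $Tm$. As the injections are deterministic, copying on $\underline n$ is induced by the diagonal of $n$, so this family is a conditional in the sense of Definition 3. Now apply Theorem 9, or take $S=0$ if $T$ is trivial. For the last claim, let $\Gamma$ be the unit object. ∎

## 4. Hypernormalisation and semifields

### 4.1. Hypernormalisation

Conditionals merely exist, whereas hypernormalisation provides them naturally. For $f\colon A\to TX$ and $g\colon B\to TY$, write $f\oplus g\colon T(A+B)\to T(X+Y)$ for the homomorphism which acts on generators by $f$ and $g$.

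**Definition 12.** A *hypernormalisation* for $T$ is a family of functions $\mathcal N\colon T(A+B)\to T(TA+TB)$, for all sets $A$ and $B$, such that:

- **(H1)** $\mu\circ T\langle T\iota_1,T\iota_2\rangle\circ\mathcal N=1$;
- **(H2)** $\mathcal N\circ(f\oplus g)=T(f^\sharp+g^\sharp)\circ\mathcal N$ for all $f$ and $g$.

**Definition 13.** $T$ is *linear exponential* for a symmetric monoidal structure $(\otimes,I)$ on $\mathrm{Set}$ if this structure lifts to $T$-algebras, and there becomes the finite coproduct structure.

In this situation there are bijections $\varphi\colon T(A+B)\to TA\otimes TB$, and Garner defines $\mathcal N=\varphi^{-1}(\eta\otimes\eta)\varphi$. He proves (H1) in [13, §3.2]. Equation (H2) follows from the naturality of $\eta$, since $\varphi$ identifies $f\oplus g$ with $f^\sharp\otimes g^\sharp$. So every linear exponential monad has a hypernormalisation.

We will recognise linear exponential monads by the following known criterion (cf. [3, 4]).

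**Lemma 14.** *Suppose that every $T$-algebra carries a commutative $\otimes$-monoid structure, and that homomorphisms preserve it. If the unit $I\to T\emptyset$ and all the maps*
$$TA\otimes TB\xrightarrow{T\iota_1\otimes T\iota_2}T(A+B)\otimes T(A+B)\longrightarrow T(A+B)$$
*are bijective, then $T$ is linear exponential.*

*Proof.* The same formula defines maps $X\otimes Y\to X\amalg Y$ into the coproduct of any two algebras. These make the forgetful functor symmetric lax monoidal, and are invertible when $X$ and $Y$ are free.

In general, $X\amalg Y$ is the coequaliser of $TTX\amalg TTY\rightrightarrows TX\amalg TY$. The underlying pair is isomorphic to $TTX\otimes TTY\rightrightarrows TX\otimes TY$, which has the split coequaliser $X\otimes Y$. The forgetful functor creates such coequalisers, so $X\otimes Y\to X\amalg Y$ is invertible. Transporting the algebra structure along it gives the lifting. ∎

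### 4.2. Normal forms

For the rest of this section, $T$ is affine and commutative. Let $H\subseteq T2$ be the set of binary operations other than the two projections. There is a map
$$\chi\colon TA+(H\times TA\times TB)+TB\longrightarrow T(A+B),\tag{4.1}$$
given by the inclusions on the outer summands, and by $(h,\xi,\zeta)\mapsto h(\xi,\zeta)$ on the middle one. We will show that a hypernormalisation $\mathcal N$ forces $\chi$ to be bijective. The difficulty is that $\mathcal Nt$ might, for all we know, involve many elements of $TA$ rather than a single "conditional".

Call $s\in T(P+Q)$ *mixed* if it lies in neither $TP$ nor $TQ$. If there are no mixed elements, then $H$ is empty and $\chi$ is bijective by Lemma 1(b). So suppose that $s$ is mixed, and define
$$\sigma\colon TA\times TB\to T(P\times A+Q\times B),\qquad\sigma(p,q)=s\big((\eta i\times p)_{i\in P},\,(\eta j\times q)_{j\in Q}\big).$$
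This is natural in $A$ and $B$, and is a homomorphism by commutativity.

**Lemma 15.** *If $T$ has a hypernormalisation, then $\sigma$ is injective.*

*Proof.* By (H2), we have $\mathcal N\sigma(p,q)=T\psi_{p,q}(\mathcal Ns)$, where
$$\psi_{p,q}=(-\times p)+(-\times q)\colon TP+TQ\to T(P\times A)+T(Q\times B).$$
Taking first marginals is a common retraction for all the maps $\psi_{p,q}$. Suppose $\sigma(p,q)=\sigma(p',q')$ with $p\neq p'$. Then $\psi_{p,q}$ and $\psi_{p',q'}$ agree nowhere on $TP$, as we see from second marginals. So $\mathcal Ns\in T(TQ)$ by Lemma 1(c), and $s\in TQ$ by (H1). This is a contradiction, so $p=p'$; similarly $q=q'$. ∎

**Lemma 16.** *Suppose $T$ has a hypernormalisation and a mixed element. Let $t\in T(A+B)$, let $f,f'\colon A\to TX$ and $g\colon B\to TY$, and put $E=\{\xi\in TA:f^\sharp\xi=f'^\sharp\xi\}$. Then*
$$(f\oplus g)t=(f'\oplus g)t\iff\mathcal Nt\in T(E+TB).$$
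*In particular, the truth of the left side does not depend on $g$.*

*Proof.* The leftward implication follows from (H2), since $\mathcal N$ is injective by (H1).

For the converse, we use $\sigma$ to tag each output with its input. Define
$$F(a)=\sigma(fa,\eta a),\qquad F'(a)=\sigma(f'a,\eta a),\qquad G(b)=\sigma(gb,\eta b).$$
As $\sigma$ is a homomorphism, $F^\sharp\xi=\sigma(f^\sharp\xi,\xi)$, and likewise for $F'$ and $G$. For the same reason, up to reordering summands,
$$(F\oplus G)t=\sigma\big((f\oplus g)t,\,t\big),$$
since both sides are homomorphisms in $t$ which agree on generators. The corresponding formula holds for $F'$.

So if $(f\oplus g)t=(f'\oplus g)t$, then $(F\oplus G)t=(F'\oplus G)t$, and (H2) gives
$$T(F^\sharp+G^\sharp)(\mathcal Nt)=T(F'^\sharp+G^\sharp)(\mathcal Nt).$$
By Lemma 15, the maps $F^\sharp+G^\sharp$ and $F'^\sharp+G^\sharp$ have a common retraction, which reads off the second argument of $\sigma$. They agree exactly on $E+TB$. Now apply Lemma 1(c). ∎

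**Proposition 17.** *If $T$ has a hypernormalisation, then $\chi$ is bijective.*

*Proof.* We may assume that there is a mixed element. Let $t\in T(A+B)$. We claim that $\mathcal Nt\in T(E_A+TB)$ for some $E_A\subseteq TA$ with at most one element.

Write $(A+B)\times(A+B)=A\times A+R$. Let $\rho$ denote the map which acts as $\tau$ on $A\times A$ and fixes all other pairs. Since $t\times t$ is invariant under $T\tau$, the elements $t\times t$ and $T\rho(t\times t)$ become equal when $R$ is collapsed to a point. By the last clause of Lemma 16, the collapsing is unnecessary:
$$T\rho(t\times t)=t\times t.\tag{4.2}$$

Now $t\times t=(f\oplus g)t$, where $f(a)=\eta a\times t$ and $g(b)=\eta b\times t$. Also $T\rho(t\times t)=(f'\oplus g)t$, where $f'=T\rho\circ f$. By (4.2) and Lemma 16, $\mathcal Nt\in T(E+TB)$ for
$$E=\{\xi\in TA:T\rho(\xi\times t)=\xi\times t\}.$$
If $E$ is empty, the claim holds.

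Otherwise, choose $\xi\in E$. We have $\xi\times t=(f_1\oplus g_1)t$, where $f_1(a)=\xi\times\eta a$ and $g_1(b)=\xi\times\eta b$. Also $T\rho(\xi\times t)=(f'_1\oplus g_1)t$, where $f_1'=T\tau\circ f_1$. By Lemma 16 again, $\mathcal Nt\in T(E_A+TB)$ for
$$E_A=\{\xi'\in TA:\xi\times\xi'=\xi'\times\xi\}.$$
Taking marginals shows that $E_A=\{\xi\}$, which proves the claim.

The same argument applies with the summands exchanged. By Lemma 1(b), it follows that $\mathcal Nt\in T(E_A+E_B)$, where $E_A$ and $E_B$ have at most one element each. So $t$ is in the image of $\chi$ by (H1).

For injectivity, collapsing $A+B$ to $1+1$ recovers from $\chi(z)$ the summand containing $z$ and, in the middle case, the operation $h$. Lemma 15 with $s=h$ then recovers $\xi$ and $\zeta$. ∎

### 4.3. The classification

**Proposition 18.** *Suppose that $\chi$ is always bijective. If $H$ is empty, then $T$ is the identity monad. Otherwise, $T$ agrees on finite sets with $D_K$ for a positive semifield $K$.*

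*Proof.* Suppose $H$ is empty, and let $t\in TX$. For each $E\subseteq X$, either $t\in TE$ or $t\in T(X\setminus E)$. If $t$ is not of the form $\eta x$, then it lies in each $T(X\setminus\{x\})$, and so $t\times t$ is supported off the diagonal. Order $X$ linearly, and let $L=\{(x,y):x<y\}$. Then $t\times t$ lies in $TL$ or in $T(\tau L)$. By symmetry it lies in both, which contradicts Lemma 1(b). So $\eta$ is bijective.

Now suppose $H$ is non-empty. Surjectivity of $\chi$ for the decomposition $I=J+(I\setminus J)$ shows that $T$ splits. So Theorem 9 identifies $T$ on finite sets with $D_S$, where $S$ satisfies (3.5) and is additively generated by admissible elements. Let $\Sigma$ be the set of non-zero admissible elements. We have
$$a\in\Sigma,\quad u,u'\in D_SI,\quad au=au'\ \Longrightarrow\ u=u'.\tag{4.3}$$
Indeed, choose $h=(a,a')\in D_S2$. If $h$ is a projection, then $a=1$. If not, then $(au,a')=(au',a')$, and injectivity of $\chi$ gives $u=u'$.

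Next, $\Sigma$ is closed under multiplication. Products of admissible elements are clearly admissible. If $a\in\Sigma$, $b+b'=1$ and $ab=0$, then $a(b,b')=(0,a)=a(0,1)$, so that $b=0$ by (4.3). We may therefore form the non-zero semiring of fractions $K=\Sigma^{-1}S$. By (4.3), each map $D_SI\to D_KI$ is injective.

Choose $(c,c')\in H$. Both entries are non-zero, so $m=cc'\in\Sigma$. If $a$ and $b$ are admissible, then so is
$$m(a+b)=c(c'a)+c'(cb),$$
being a convex combination of admissible elements. By induction, for each $s\in S$ the element $m^ns$ is admissible for large $n$. Thus every element of $K$ is a fraction with admissible numerator, and so is zero or invertible.

Similarly, any $k_1,\dots,k_n\in K$ can be written as $k_i=s_i/b$, with $b\in\Sigma$ and $\sum_is_i$ admissible. By (3.5), there is then some $u\in D_Sn$ with
$$k_i=(k_1+\dots+k_n)\,u_i\quad\text{for all } i.$$
When the sum is $0$, this shows that $K$ is positive. When the sum is $1$, it shows that $D_Sn\to D_Kn$ is surjective. ∎

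The semifield can be read off from the monad. Identify $D_K2$ with $K\cup\{\infty\}$ by the *odds* $(a,b)\mapsto a/b$, and write $h_x$ for the operation with odds $x$. For $x,y\in K$,
$$h_x\times h_y\ \text{ is proportional to }\ (xy,\ x,\ y,\ 1).\tag{4.4}$$
Conditioning on the first and last variables gives $h_{xy}$. Identifying the two middle variables, and conditioning on the result together with the last variable, gives $h_{x+y}$. Here conditioning means passing to the $u$ of (3.1), which is unique because the events concerned have non-zero weight.

**Theorem 19.** *For an affine commutative monad $T$ on $\mathrm{Set}$, the following are equivalent:*

*(i) $T$ has a hypernormalisation;*

*(ii) the map $\chi$ of (4.1) is bijective for all $A$ and $B$;*

*(iii) $T$ is linear exponential for some symmetric monoidal structure on $\mathrm{Set}$.*

*When these hold, the hypernormalisation is unique, and exactly one of the following is true.*

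*(a) $T$ is the identity, and any structure as in (iii) is isomorphic to the coproduct.*

*(b) $T$ agrees on finite sets with $D_K$, for a positive semifield $K$ which is unique up to isomorphism, and any structure as in (iii) is isomorphic to $\star_K$.*

*In particular, the finitary affine commutative monads with a hypernormalisation are exactly the identity and the monads $D_K$.*

*Proof.* We saw (iii) ⇒ (i) in Section 4.1, and (i) ⇒ (ii) is Proposition 17.

Assume (ii), and apply Proposition 18. Let $\star$ denote the coproduct if $T$ is the identity, and $\star_K$ otherwise. Evaluating distributions makes each $T$-algebra into a commutative $\star$-monoid, naturally in homomorphisms. The resulting map $TA\star TB\to T(A+B)$ is $\chi$, so Lemma 14 gives (iii).

For uniqueness of $\mathcal N$, note that (H1) forces $\mathcal N$ to be the identity on $T(1+1)$. By (H2), it then sends $h(\xi,\zeta)$ to $h(\eta\xi,\eta\zeta)$; similarly it sends $\xi\in TA$ to $\eta\xi$, and $\zeta\in TB$ to $\eta\zeta$. By (ii), this determines $\mathcal N$. Uniqueness of $K$ follows from (4.4).

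Now let $(\otimes,I)$ be any structure as in (iii). Then $I=T\emptyset=\emptyset$ and $1\otimes1\cong T2$. Define $c\colon A\star B\to A\otimes B$ on the outer summands by the maps $A\cong A\otimes\emptyset\to A\otimes B$ and $B\cong\emptyset\otimes B\to A\otimes B$, and on the middle one by $(h,a,b)\mapsto(a\otimes b)(h)$. This is natural in all functions.

For algebras $X$ and $Y$, elements are homomorphisms out of $T1=1$. So $c$ is the comparison $X\star Y\to X\amalg Y=X\otimes Y$ of Lemma 14. It is therefore invertible and compatible with the unit, associativity and symmetry constraints. These properties pass to retracts, and every set, including $\emptyset$, is a retract of an algebra.

Finally, each $D_K$ satisfies (ii), by division. ∎

**Examples 20.** The monad $D_S$ for $S=([0,1],\max,\min)$ has conditionals but no hypernormalisation. Indeed (4.3) fails, since $\frac12\cdot(1,\frac12)=\frac12\cdot(1,1)$ in this semiring. The same is true of logical distributions over a Boolean algebra with an element $b\neq0,1$, because $b\cdot(1,0)=b\cdot(b,\neg b)$. This makes precise the obstruction discussed in [13, §6.2].

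## 5. Compact theories

There are many positive semifields, for example the non-negative part of any ordered field, or any lattice-ordered abelian group with a zero adjoined. We now show that a natural topological condition leaves only four.

Call a finitary monad $T$ *compact* if the sets $TI$, for finite $I$, can be given compact Hausdorff topologies for which each substitution map $TI\times(TJ)^I\to TJ$ is continuous. We assume no order, no connectedness, and no relation to the real line.

**Theorem 21.** *Up to isomorphism, there are exactly five compact affine commutative monads with a hypernormalisation. They are the identity, and the monads $D_K$ for the following semifields:*

| $K$ | $D_K$ |
|---|---|
| $(\{0,1\},\max,\cdot)$ | non-empty finite subsets |
| $(\{0\}\cup2^{\mathbb Z},\max,\cdot)$ | ranking functions |
| $([0,\infty),\max,\cdot)$ | possibility distributions |
| $([0,\infty),+,\cdot)$ | probability distributions |

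These five are compact for the topologies inherited from $[0,1]^I$, and are pairwise non-isomorphic by Theorem 19. So it remains to consider a compact $D_K$, and to identify $K$.

Write $P=K\cup\{\infty\}$ for the compact space $D_K2$, and let $G=K^\times$. Conditioning on $J\subseteq I$ is continuous on the open set of distributions giving $J$ non-zero weight: its graph is closed by (3.1), and its codomain is compact. So by (4.4), addition and multiplication are continuous on the locally compact space $K$. Inversion is a homeomorphism of $P$, since it corresponds to exchanging two variables.

We will also use that
$$0\text{ is not in the closure of }1+K.\tag{5.1}$$
Indeed, suppose $1+x_\lambda\to0$ for some net, which we may assume converges to some $x\in P$. If $x\in K$ then $1+x=0$, contradicting positivity. If $x=\infty$, then $1+x_\lambda^{-1}=x_\lambda^{-1}(1+x_\lambda)$ tends both to $1$ and to $0$.

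Fix a compact neighbourhood $V\subseteq K$ of $0$. By continuity and compactness, there is an open neighbourhood $U\subseteq V$ of $0$ with $UV\subseteq V$ and $1\notin U$. If $x^m\in U$ for some $m\geq1$, then all positive powers of $x^m$ lie in $V$. Hence
$$x^m\in U\text{ for some } m\geq 1\ \Longrightarrow\ \text{the positive powers of } x \text{ lie in a compact subset of } K.\tag{5.2}$$

**Lemma 22.** *If $x\in G$ and $x\neq1$, then $x^n\to0$ or $x^n\to\infty$.*

*Proof.* Suppose $0$ is a cluster point of $(x^n)$. By (5.2), the powers lie in a compact set $C\subseteq K$. Any neighbourhood of $0$ contains $x^rC$ for a suitable $r$, and so $x^n\to0$. Dually, if $\infty$ is a cluster point then $x^n\to\infty$.

Suppose that neither is a cluster point; we show that $x=1$. The closure $\Gamma$ of the positive powers of $x$ is a compact subsemigroup of $G$, and hence a subgroup. Let $y_n=1+x+\dots+x^{n-1}$. From $xy_n+1=y_n+x^n$ we obtain
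$$x+y_n^{-1}=1+x^ny_n^{-1}.$$
If $\infty$ is a cluster point of $(y_n)$, then passing to the limit along a subnet gives $x=1$.

Otherwise, by (5.1), the $y_n$ lie in a compact subset of $G$. The pairs $(x^n,y_n)$ form a semigroup under the continuous associative product $(a,y)(a',y')=(aa',\,y+ay')$. Its closure is a compact semigroup, and so contains an idempotent. This must be of the form $(1,y)$ with $y+y=y$ and $y\neq0$, and so $1+1=1$.

Addition is therefore the binary supremum for a closed partial order on $K$, defined by $a\preceq b$ if $a+b=b$. Let $y\in G$ be a cluster point of $(y_n)$. It lies above every power of $x$, and below every upper bound of $\Gamma$, so $y=\sup\Gamma$. Multiplication by $x$ is an order automorphism which preserves $\Gamma$. Hence $xy=y$, and $x=1$. ∎

**Lemma 23.** *As a topological monoid under multiplication, $K$ is isomorphic to $\{0,1\}$, to $\{0\}\cup2^{\mathbb Z}$, or to $[0,\infty)$.*

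*Proof.* Let $G_-=\{x\in G:x^n\to0\}$. This is closed under multiplication, and by Lemma 22, $G$ is the disjoint union of $G_-$, $\{1\}$ and $G_-^{-1}$. So $G$ is a totally ordered group, with $x<y$ when $x/y\in G_-$. Extend the order to $P$, with $0$ least and $\infty$ greatest.

By (5.2) and Lemma 22, $G_-\cup\{0\}$ is the set of $x\in K$ having some positive power in $U$, and so is open. Its translates and their inverses are then open too. So the order topology on $P$ is coarser than the given one. Being Hausdorff, it must coincide with it.

Thus $P$ is a compact chain, and so is complete. By Hölder's theorem, the Dedekind-complete ordered group $G$ is trivial, infinite cyclic, or isomorphic to $\mathbb R_{>0}$. ∎

The last step is a classical kind of argument; compare [6, 20].

*Proof of Theorem 21.* Identify $K$ with a closed subset of $[0,\infty)$ as in Lemma 23, and write $\dotplus$ for its addition. If $c=1\dotplus x$ were less than $1$, then its powers would lie in $1\dotplus K$ and tend to $0$, contradicting (5.1). Hence $a\dotplus b\geq a$ for all $a$ and $b$.

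Let $\nu(n)$ be the sum of $n$ copies of $1$ in $K$. This is multiplicative and non-decreasing. So $2^k\leq n^r<2^{k+1}$ implies $\nu(2)^k\leq\nu(n)^r\leq\nu(2)^{k+1}$. Letting $r\to\infty$ gives $\nu(n)=n^\alpha$, where $\alpha=\log_2\nu(2)\geq0$.

If $\alpha>0$, then $q\mapsto q^\alpha$ is a semiring homomorphism $\mathbb Q_{\geq0}\to K$ whose image is dense in $[0,\infty)$. So $K=[0,\infty)$, and by continuity the same formula gives an isomorphism from $\mathbb R_{\geq0}$ with its usual operations.

If $\alpha=0$, then addition is idempotent. Let $x<1$ and $c=1\dotplus x$. Both $(1\dotplus x^n)c^n$ and $c^{2n}$ equal $1\dotplus x\dotplus\cdots\dotplus x^{2n}$. So $c^n=1\dotplus x^n$, which tends to $1$, and hence $c=1$. Thus $\dotplus$ is $\max$. ∎

Only one of the five monads can tell one toss of a fair coin from two, and this characterises ordinary probability.

**Corollary 24.** *The distribution monad $D$ is the unique compact affine commutative monad with a hypernormalisation which has a binary operation $h$ satisfying the identity $h(x,y)=h(y,x)$, but not the identity $h(h(x,y),y)=h(x,y)$.*

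*Proof.* The identity monad has no symmetric binary operation. In the three idempotent cases the only one is $(1,1)$, which satisfies the second identity. In $D$ we take $h=(\frac12,\frac12)$. ∎

## 6. Beyond the affine case

### 6.1. Commutative linear exponential monads

Without affineness, there is one further kind of example to describe. An *augmented semiring* over a positive semifield $K$ is a commutative semiring $S$ with a homomorphism $\varepsilon\colon S\to K$, such that $\varepsilon^{-1}(0)=\{0\}$ and such that $\varepsilon$ has a section $\lambda$ which is a homomorphism of multiplicative monoids. We put
$$D_{S,\varepsilon}X=\Big\{\,\omega\colon X\to S\text{ finitely supported}\ :\ \sum_x\varepsilon(\omega_x)=1\Big\}.$$
This is a commutative submonad of the monad for $S$-semimodules. For instance, $\mathbb N$ over the two-element positive semifield gives non-empty multisets. The polynomial semiring $\mathbb R_{\geq0}[z]$, augmented by evaluation at $1$, gives the monad $D(\mathbb N\times-)$ of probabilistic computations with a cost.

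**Theorem 25.** *Let $T$ be a commutative monad on $\mathrm{Set}$ which is linear exponential for $(\otimes,I)$. Then this symmetric monoidal structure is isomorphic to one of the following:*

*(a) the cartesian product;*

*(b) the coproduct;*

*(c) the join $\star_K$ over a positive semifield $K$.*

*If $T$ is finitary, then in these respective cases it is:*

*(a) the monad for semimodules over a commutative semiring;*

*(b) the monad $M\times(-)$ for a commutative monoid $M$;*

*(c) the monad $D_{S,\varepsilon}$ for an augmented semiring over $K$.*

*Conversely, all these monads are linear exponential for the corresponding structure.*

*Proof.* The unit of a monoidal category has a commutative endomorphism monoid. So $I=T\emptyset$ has at most one element.

*The case $I=1$.* There are natural maps $A\otimes B\to A\times B$ and $A\times B\to A\otimes B$, obtained from the maps into and out of $1$. Composing the second with the codiagonal gives a binary operation $+$ on algebras. It is natural in homomorphisms, so it is an operation of $T$, and it has the unique constant $0$ as a unit.

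By commutativity, $+$ is a homomorphism. It follows that $X\times Y$ is a coproduct of the algebras $X$ and $Y$, with copairings $(x,y)\mapsto fx+gy$. So $A\otimes B\to A\times B$ is bijective for algebras, and hence for their retracts, which include all non-empty sets. If $A$ or $B$ is empty, it is bijective because its codomain is empty. Thus $\otimes$ is cartesian. If $T$ is finitary, then $Tn\cong(T1)^n$, and $T$ is the monad for semimodules over the commutative semiring $T1$ (cf. [8]).

*The case $I=\emptyset$.* Consider the algebras on which every unary operation acts as the identity. They are closed under products, subalgebras and quotients, and so are the algebras of a quotient monad $T'$, which is affine and commutative. They are also closed under finite coproducts, since unary operations are endomorphisms. So $T'$ is linear exponential for $\otimes$.

Moreover, $T'$ is non-trivial. Otherwise the two injections $1\to1\otimes1$ would agree. The injections into $A\otimes B$ are natural in all functions, because $I=\emptyset$. So we would have $\iota_1x=\iota_2y$ in $X\otimes X$ for any elements $x,y$ of a $T$-algebra $X$, and the codiagonal would give $x=y$.

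Theorem 19, applied to $T'$, now shows that $\otimes$ is the coproduct or some $\star_K$. Suppose $T$ is finitary, and let $M=T1$. This is both an algebra and a commutative monoid of unary operations. If $\otimes$ is the coproduct, then $Tn$ is the disjoint union of $n$ copies of $M$, which gives (b).

Suppose instead that $\otimes=\star_K$. Each algebra $X$ is a commutative $\star$-monoid under its codiagonal. So each $k\in D_Kn$ determines an operation
$$\hat k\colon X^n\to X\star\dots\star X\to X$$
of $T$, which depends only on the variables in the support of $k$. The assignment $k\mapsto\hat k$ respects permutations and substitution in disjoint sets of variables, though it need not respect identification of variables. Since $Tn\cong M\star\dots\star M$, every $n$-ary operation is uniquely of the form
$$\hat k(m_ix_i)_{i\in\operatorname{supp}k}\qquad\text{with } k\in D_Kn \text{ and } m_i\in M.\tag{6.1}$$

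Let $S=\{0\}\cup(K^\times\times M)$, with componentwise multiplication. Define non-empty sums of non-zero elements by
$$\sum_a(k_a,m_a)=\big(k,\ \hat l(m_a)_a\big),\qquad\text{where } k=\sum_ak_a\text{ and } l_a=k_a/k.$$
This addition is associative and commutative, by the properties of $k\mapsto\hat k$. Multiplication distributes over it, because rescaling the $k_a$ does not change $l$, and because $M$ acts on itself by endomorphisms. So $S$ is an augmented semiring, with $\varepsilon(k,m)=k$ and $\lambda(k)=(k,1)$.

Sending (6.1) to the family $(k_i,m_i)_i$ gives a bijection $Tn\cong D_{S,\varepsilon}n$ which preserves units. To see that it preserves substitution, replace each $x_i$ in (6.1) by $\hat l^{\,i}(n_{ij}y_j)_j$, and commute $m_i$ past $\hat l^{\,i}$. The result combines the terms $m_in_{ij}y_j$ with weights $k_il^i_j$. Grouping these by $j$ gives an expression of the form (6.1), in which $y_j$ has coefficient $\sum_i(k_i,m_i)(l^i_j,n_{ij})$, as required.

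*The converse.* In each case we apply Lemma 14. In (a) we use addition, and in (b) the codiagonal of sets. In (c), we make an algebra into a commutative $\star_K$-monoid by the operations $\lambda(a)x+\lambda(b)y$, for $a+b=1$; these are associative because $\lambda$ is multiplicative.

To invert the comparison map in (c), take $\omega\in D_{S,\varepsilon}(A+B)$, and let $a$ and $b$ be the images under $\varepsilon$ of its total weights on $A$ and on $B$. If $a=0$, then $\omega$ vanishes on $A$, by positivity and since $\varepsilon^{-1}(0)=\{0\}$; and likewise for $b$. Otherwise, $\omega=\lambda(a)\xi+\lambda(b)\zeta$ for unique $\xi\in D_{S,\varepsilon}A$ and $\zeta\in D_{S,\varepsilon}B$, namely $\xi=\lambda(a^{-1})\,\omega|_A$ and $\zeta=\lambda(b^{-1})\,\omega|_B$. ∎

**Example 26.** The monad of finitely supported sub-probability distributions is not linear exponential for any symmetric monoidal structure on sets. It is commutative and has a constant, so it would fall under case (a); but the map $T2\to T1\times T1$ is not surjective.

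### 6.2. Concluding remarks

Commutativity cannot be dropped from our results. The non-negative part of a non-commutative ordered division ring gives an affine monad with conditionals, for which Jacobs' formula is a hypernormalisation, but which is not commutative. The tree monads of [13, §6.3] are linear exponential for monoidal structures outside the list of Theorem 25.

There are two questions that we have not answered. First, Theorems 19 and 25 determine the monoidal structure for monads of any rank, but we have listed only the finitary monads. What infinite sums are compatible with conditioning remains to be described.

Second, while Corollary 11 holds in any distributive Markov category with conditionals, the proof of Theorem 19 uses arbitrary functions through Lemma 1. A classification of hypernormalisation on measurable or compact spaces, or on dcpos, would need a replacement for that lemma.

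## References

[1] N. Ackerman, C. Freer, Y. Kaddar, J. Karwowski, S. Moss, D. Roy, S. Staton and H. Yang. Probabilistic programming interfaces for random graphs: Markov categories, graphons, and nominal sets. *Proc. ACM Program. Lang.* 8, POPL (2024).

[2] M. Baltieri and N. Virgo. Bayesian updates from coalgebraic determinisation. arXiv:2607.00034 (2026).

[3] G. Bierman. What is a categorical model of intuitionistic linear logic? In *Typed Lambda Calculi and Applications*, LNCS 902, Springer, 1995.

[4] R. Blute, R. Cockett and R. Seely. Cartesian differential storage categories. *Theory Appl. Categ.* 30 (2015).

[5] M. Bohinen and P. Perrone. Categorical algebra of conditional probability. arXiv:2502.14941 (2025).

[6] H. F. Bohnenblust. An axiomatic characterization of $L_p$-spaces. *Duke Math. J.* 6 (1940).

[7] K. Cho and B. Jacobs. Disintegration and Bayesian inversion via string diagrams. *Math. Structures Comput. Sci.* 29 (2019).

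[8] D. Coumans and B. Jacobs. Scalars, monads, and categories. In *Quantum Physics and Linguistics*, Oxford University Press, 2013.

[9] R. T. Cox. Probability, frequency and reasonable expectation. *Amer. J. Phys.* 14 (1946).

[10] D. Dubois and H. Prade. *Possibility Theory*. Plenum, 1988.

[11] T. Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. *Adv. Math.* 370 (2020).

[12] T. Fritz, T. Gonda, P. Perrone and E. F. Rischel. Representable Markov categories and comparison of statistical experiments in categorical probability. *Theoret. Comput. Sci.* 961 (2023).

[13] R. Garner. Abstract hypernormalisation, and normalisation-by-trace-evaluation for generative systems. arXiv:1811.02710.

[14] J. Y. Halpern. A counterexample to theorems of Cox and Fine. *J. Artificial Intelligence Res.* 10 (1999).

[15] J. Y. Halpern. Conditional plausibility measures and Bayesian networks. *J. Artificial Intelligence Res.* 14 (2001).

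[16] B. Jacobs. Hyper normalisation and conditioning for discrete probability distributions. *Log. Methods Comput. Sci.* 13(3:17) (2017).

[17] J. Ježek and T. Kepka. Medial groupoids. *Rozpravy Československé Akad. Věd* 93 (1983).

[18] Y. Kaddar. Tricocycloids, effect monoids and effectuses. Research report, 2019.

[19] A. Kock. Commutative monads as a theory of distributions. *Theory Appl. Categ.* 26 (2012).

[20] K. R. Pearson. Certain topological semirings in $R_1$. *J. Austral. Math. Soc.* 8 (1968).

[21] W. Spohn. Ordinal conditional functions: a dynamic theory of epistemic states. In *Causation in Decision, Belief Change, and Statistics II*, Kluwer, 1988.

[22] D. Stanovský. Idempotent subreducts of semimodules over commutative semirings. *Rend. Sem. Mat. Univ. Padova* 121 (2009), 33–43.

[23] M. Stronkowski. On free modes. *Comment. Math. Univ. Carolin.* 47 (2006), 561–568.

[24] M. Stronkowski. Embedding entropic algebras into semimodules and modules. *Internat. J. Algebra Comput.* 19 (2009).

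[25] F. Vaccarino. Statistical models over monads and semirings. arXiv:2612.13292 (2026).
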